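\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Ca}{{\rm Cap}_{\alpha,s}}
\newcommand{\ca}{{\rm cap}_{\alpha,s}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\tN}{\widetilde{N}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Isometric preduals and strong subadditivity]{Isometric preduals of Sobolev multiplier type spaces and strong subadditivity of capacities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We decide, for all values of the parameters, when the three isometric preduals of a Sobolev multiplier type space found by Ooi and Phuc have the same norm. The main step shows that the Bessel capacity $\Ca$ is strongly subadditive if and only if $s=2$ and $\alpha\le1$. Riesz capacities, in contrast, are strongly subadditive for every $s>2$ once $\alpha$ is small.
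\end{abstract}

\maketitle

\section{Introduction}

Let $n\ge1$, $\alpha>0$, $s>1$, and let $G_\alpha$ be the kernel on $\RR^n$ with Fourier transform $(1+|\xi|^2)^{-\alpha/2}$. The Bessel capacity $C=\Ca$ and its Choquet integral are
\begin{gather*}
C(E)=\inf\{\|f\|_{L^s}^s: f\ge0,\ G_\alpha*f\ge1\text{ on }E\},\\
\int w\,dC=\int_0^\infty C(\{w>t\})\,dt.
\end{gather*}
For $p>1$, the Sobolev multiplier type space $M^{\alpha,s}_p$ is given by the norm
$$\|f\|_{M^{\alpha,s}_p}=\sup_K\Big(\frac1{C(K)}\int_K|f|^p\,dx\Big)^{1/p},$$
where $K$ runs over compact sets of positive capacity. This norm is finite exactly when $|f|^{p/s}$ multiplies $H^{\alpha,s}$ into $L^s$ (see \cite{AH}).

Put $q=p/(p-1)$. Ooi and Phuc \cite{OP1} found three spaces whose dual is isometrically $M^{\alpha,s}_p$. The first is the K\"othe dual $(M^{\alpha,s}_p)'$, normed by $\sup\{\int|fg|\,dx:\|f\|_{M^{\alpha,s}_p}\le1\}$. The second is the block space $B^{\alpha,s}_q$. A block is a function $b$ that vanishes off a bounded set $E$ and satisfies $\|b\|_{L^q}\le C(E)^{-1/p}$, and $\|g\|_{B^{\alpha,s}_q}$ is the infimum of $\sum|c_j|$ over all a.e.\ expansions $g=\sum c_jb_j$ into blocks. The third is $\tN^{\alpha,s}_q$, with the quasinorm
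$$\|g\|_{\tN^{\alpha,s}_q}=\inf\Big\{\Big(\int|g|^qw^{1-q}\,dx\Big)^{1/q}: w\ge0\text{ measurable},\ \int w\,dC\le1\Big\}.$$

They asked whether their preduals are isometric or at least isomorphic. For $\alpha s\le n$ they proved isomorphism \cite[Theorem 1.8]{OP1}. They also proved \cite[Theorem 1.7]{OP1} that the three spaces above are Banach function spaces with
\begin{equation}\label{chain}
(M^{\alpha,s}_p)'=\tN^{\alpha,s}_q=B^{\alpha,s}_q
\end{equation}
under the hypothesis that $C$ is \emph{strongly subadditive}:
\begin{equation}\label{SS}
C(E_1\cup E_2)+C(E_1\cap E_2)\le C(E_1)+C(E_2),\qquad E_1,E_2\subset\RR^n.
\end{equation}
The isomorphic theory has since been extended to other trace inequalities \cite{OP3} and to Lorentz type spaces \cite{Ooi}. Our first result settles the isometric question for these three spaces. For the block space the hypothesis \eqref{SS} can be removed. For $\tN^{\alpha,s}_q$ it is necessary, and we find the exact range in which it holds.

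\begin{theorem}\label{T1}
Let $n\ge1$, $\alpha>0$, $s>1$ and $p>1$. Then $B^{\alpha,s}_q$ is a Banach function space, and
\begin{equation}\label{always}
B^{\alpha,s}_q=(M^{\alpha,s}_p)'\approx\tN^{\alpha,s}_q.
\end{equation}
Moreover, the following are equivalent:

{\rm(i)} the quasinorm of $\tN^{\alpha,s}_q$ satisfies the triangle inequality;

{\rm(ii)} \eqref{chain} holds with equality of norms;

{\rm(iii)} the capacity is strongly subadditive;

{\rm(iv)} $s=2$ and $\alpha\le1$.
\end{theorem}

Thus, outside the range (iv), $\tN^{\alpha,s}_q$ is not linearly isometric to any normed space. Relation \eqref{always} follows quickly from the results of \cite{OP1}. The substance of the theorem is in (ii)$\Rightarrow$(iii), and above all in the next statement.

\begin{theorem}\label{T2}
Let $n\ge1$, $\alpha>0$ and $s>1$. The capacity $\Ca$ is strongly subadditive if and only if $s=2$ and $\alpha\le1$. In every other case \eqref{SS} fails for a pair of compact sets.
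\end{theorem}

The ``if'' part is classical (see \cite[pp.~141--145]{Lan} and \cite[Section 2.1]{OP1}). By Choquet's theorem \cite{Cho}, \eqref{SS} is equivalent to subadditivity of the Choquet integral. It is pointed out in \cite{OP2} that the latter was known only for $s=2$, $\alpha\le1$. Theorem \ref{T2} shows that there is no other case. Estimates up to constants cannot prove this, since ${\rm Cap}_{1,s}$ is comparable to a strongly subadditive capacity for every $s$. Our counterexamples come from the exponential tail of $G_\alpha$. For the $m$-harmonic capacity, which is a different set function, counterexamples to subadditivity appear in \cite{Li}.

The answer changes in the homogeneous setting. Let $\alpha s<n$, let $\ca$ be the capacity of the Riesz kernel $I_\alpha$, whose Fourier transform is $|\xi|^{-\alpha}$, and define the four spaces with $\ca$ in place of $\Ca$. Here the isometric theorem of \cite[Section 9]{OP1} does extend to a nonlinear range.

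\begin{theorem}\label{T3}
Let $\alpha>0$, $s>1$, $\alpha s<n$ and $p>1$. For the homogeneous spaces, \eqref{always} holds and {\rm(i)}, {\rm(ii)}, {\rm(iii)} are equivalent. There are constants $A_n\ge1$ and $c_n>0$ such that all three are true whenever $0<\alpha<1$, $s\ge2$ and
\begin{equation}\label{range}
(s-1)\Big(\frac{A_n}{\alpha}\Big)^{\frac{s-2}{s-1}}\le1+c_n\frac{(1-\alpha)^2}{\alpha}.
\end{equation}
\end{theorem}

For each $\alpha\in(0,1)$, condition \eqref{range} holds for all $s\ge2$ close to $2$. For each $s>2$, it holds for all small $\alpha$. We do not determine the exact range for Riesz capacities.

\medskip
\noindent{\bf Notation.} For function spaces, $X\approx Y$ means the same elements and equivalent quasinorms, and $X=Y$ means equal quasinorms. The letters $A$ and $c$ denote positive constants that may change from line to line, and $\simeq$ is a two-sided bound with such constants. Throughout, $s'=s/(s-1)$ and $r=s'-1=1/(s-1)$.

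\section{Preliminaries}

In this section and the next, $(G,C)$ is either $(G_\alpha,\Ca)$ or, when $\alpha s<n$, $(I_\alpha,\ca)$.

\subsection{Capacities}
For a finite measure or density $\mu\ge0$ we write $G\mu=G*\mu$ and
$$V^\mu=G\big((G\mu)^r\big),\quad \cE(\mu)=\int(G\mu)^{s'}dx,\quad \cD(\mu)=s\mu(\RR^n)-(s-1)\cE(\mu).$$
We use the following facts from \cite[Sections 2.3, 2.5 and Theorem 7.1.1]{AH}. The capacity is subadditive, outer regular, and continuous along increasing unions. Every compact set $K$ carries a capacitary measure $\mu_K$, for which $\mu_K(K)=\cE(\mu_K)=C(K)$, $V^{\mu_K}\ge1$ quasieverywhere (q.e.) on $K$, and $V^{\mu_K}\le1$ on ${\rm supp}\,\mu_K$. Finally,
\begin{equation}\label{CSI}
\int(Gf)^s\,dC\le A\int f^s\,dx,\qquad f\ge0.
\end{equation}
Young's inequality $sxy\le x^s+(s-1)y^{s'}$ gives
\begin{equation}\label{dual}
\cD(\mu)\le C(E)\qquad\text{if $\mu$ is concentrated on $E$},
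\end{equation}
and $\cD(\mu_K)=C(K)$. Mollification preserves mass and does not increase $\cE$. Hence, for open $O$,
\begin{equation}\label{open}
C(O)=\sup\{\cD(\phi):0\le\phi\in C_c(O)\}.
\end{equation}
By exhaustion and outer regularity, \eqref{SS} holds for all sets as soon as it holds for bounded open sets.

\subsection{A penalized capacity}
For a bounded, compactly supported function $\sigma\ge0$, let
$$\Phi(\sigma)=\min_{f\in L^s}\Big\{\int|f|^s\,dx+\int(1-Gf)_+^s\,\sigma\,dx\Big\}.$$
The minimizer $f_\sigma$ is unique and nonnegative. Put $v_\sigma=(1-Gf_\sigma)_+$. By convexity, $f_\sigma$ is characterized by the Euler equation
\begin{equation}\label{Euler}
f_\sigma=(G\mu)^r,\qquad \mu=v_\sigma^{s-1}\sigma.
\end{equation}
In particular, $f_\sigma$ is bounded and $v_\sigma$ is continuous. From $1\le v_\sigma+Gf_\sigma$ and Young's inequality we get, for bounded $h\ge0$,
\begin{equation}\label{Phidual}
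\Phi(\sigma)\ge\cD(h\sigma)-(s-1)\int h^{s'}\sigma\,dx,
\end{equation}
with equality for $h=v_\sigma^{s-1}$. If $\psi$ is another such density, then $t\mapsto\Phi(\sigma+t\psi)$ is concave and Lipschitz on $[0,\infty)$, with supergradient $\int v_{\sigma+t\psi}^s\psi\,dx$. Thus
\begin{equation}\label{deriv}
\Phi(\sigma+\psi)-\Phi(\sigma)=\int_0^1\!\!\int v_{\sigma+t\psi}^s\,\psi\,dx\,dt.
\end{equation}
The counterpart of \eqref{SS} for $\Phi$ is
\begin{equation}\label{sub}
\Phi(\sigma_0+\sigma_1+\sigma_2)+\Phi(\sigma_0)\le\Phi(\sigma_0+\sigma_1)+\Phi(\sigma_0+\sigma_2).
\end{equation}

\section{Proof of Theorem \ref{T1}}\label{S3}

We prove \eqref{always} and the equivalence of (i)--(iii), for both kinds of capacity. The equivalence with (iv) is Theorem \ref{T2}. We omit the indices on the spaces.

\begin{proof}[Proof of \eqref{always}]
By \cite[Theorem 1.6 and Section 9]{OP1}, the Banach spaces $B$ and $M'$ both have dual $M$, isometrically, under the pairing $\int fg\,dx$. The Hahn--Banach theorem gives $\|g\|_B=\|g\|_{M'}$ for $g\in B$. So $B$ is a closed subspace of $M'$, and its annihilator in $M$ is zero. Hence $B$ equals $M'$, which is a Banach function space.

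Integration over level sets gives
\begin{equation}\label{layer}
\int|f|^pw\,dx\le\|f\|_M^p\int w\,dC,
\end{equation}
so $\|g\|_{M'}\le\|g\|_{\tN}$ by H\"older's inequality. Conversely, let $g=\sum c_jb_j$, where $b_j$ is a block on $E_j$. We may take the $E_j$ Borel and of positive capacity. Put $\lambda_j=|c_j|/C(E_j)$ and $w=\sum\lambda_j\chi_{E_j}$. By H\"older's inequality for sums,
$$\int|g|^qw^{1-q}dx\le\sum|c_j|\,C(E_j)^{q-1}\|b_j\|_{L^q}^q\le\sum|c_j|.$$
If $f_j\ge0$ and $Gf_j\ge1$ on $E_j$, then $f=(\sum\lambda_jf_j^s)^{1/s}$ satisfies $(Gf)^s\ge w$ by Minkowski's inequality (compare \cite[Section 6]{OP1}). So \eqref{CSI} yields
\begin{equation}\label{countable}
\int w\,dC\le A\sum|c_j|,
\end{equation}
and therefore $\|g\|_{\tN}\le A^{1/p}\|g\|_B$.
\end{proof}

\begin{proof}[Equivalence of {\rm(i)--(iii)}]
Under (iii), Choquet's theorem gives \eqref{countable} with $A=1$, and (ii) follows. Clearly (ii) implies (i). A block has $\tN$-quasinorm at most $1$, so under (i) we have
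$$\Big\|\sum c_jb_j\Big\|_{\tN}\le\sum_{j\le k}|c_j|+A^{1/p}\sum_{j>k}|c_j|$$
for every $k$. Thus (i) implies (ii).

Now assume (ii). Let $U_1,U_2$ be nonempty bounded open sets, and put
$$U=U_1\cup U_2,\qquad w_0=\frac{\chi_{U_1}+\chi_{U_2}}{C(U_1)+C(U_2)}.$$
Inequality \eqref{SS} for $U_1,U_2$ says that $\int w_0\,dC\le1$.

Let $\mathcal K$ be the set of measurable $w\ge0$ on $U$ such that $\int_U|f|^pw\,dx\le\|f\|_M^p$ for all $f\in M$. It is convex, bounded in $L^1(U)$, and closed under a.e.\ convergence. By \eqref{layer} it contains the restriction of every $w$ with $\int w\,dC\le1$, and hence it contains $w_0$.

Fix $N\ge1$. By Koml\'os' theorem \cite{Kom}, a bounded sequence in $L^1$ has a subsequence whose Ces\`aro means converge a.e. So, by convexity and Fatou's lemma, $\int_U(w_0/w)^Ndx$ attains its minimum over $\mathcal K$ at some $v$. The measure $d\eta=(w_0/v)^Ndx$ on $U$ has mass at most $|U|$ and is equivalent to Lebesgue measure. For $w\in\mathcal K$ and $0<t\le1/2$, the function
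$$t^{-1}\big[1-(1-t+tw/v)^{-N}\big]$$
is bounded below and has nonpositive $\eta$-integral. It increases to $N(w/v-1)$ as $t\downarrow0$. Hence
\begin{equation}\label{var}
\int_U\frac wv\,d\eta\le\eta(U),\qquad w\in\mathcal K.
\end{equation}

Define $g\ge0$ by $g^qv^{1-q}dx=d\eta$ on $U$, and $g=0$ elsewhere. Since $v\in\mathcal K$, H\"older's inequality gives $\|g\|_{M'}^q\le\eta(U)$. By (ii) there are $w_k$, $k\ge1$, with $\int w_k\,dC\le1$ such that $y_k=w_k/v$ satisfies $\limsup\int y_k^{1-q}d\eta\le\eta(U)$. With \eqref{var} this gives
$$\limsup_{k\to\infty}\int_U\big[y_k^{1-q}+(q-1)y_k-q\big]d\eta\le0.$$
The bracket is a nonnegative convex function of $y_k$ that vanishes only at $1$. So $w_k\to v$ in measure on $U$. Also $|\{v<(1-\eps)w_0\}|\le(1-\eps)^N|U|$. Letting $N\to\infty$ and taking a diagonal sequence, we obtain $w_k$ with $\int w_k\,dC\le1$ and $(w_0-w_k)_+\to0$ in measure.

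For $t>0$, the open set $O=\{w_0>t\}$ and the sets $E_k=\{w_k>t\}$ satisfy $|O\setminus E_k|\to0$. If $0\le\phi\in C_c(O)$, then \eqref{dual} gives $C(E_k)\ge\cD(\phi\chi_{E_k})\ge\cD(\phi)-o(1)$. So $\liminf C(E_k)\ge C(O)$ by \eqref{open}. Fatou's lemma in $t$ now gives $\int w_0\,dC\le1$, which proves (iii).
\end{proof}

\section{Proof of Theorem \ref{T2}}

In this section $G=G_\alpha$. We assume that \eqref{SS} holds for compact sets, and show that $s=2$ and $\alpha\le1$.

\subsection{Reduction to the line}
Let superscripts indicate the dimension, so that $\int G^{(n)}(x_1,x')\,dx'=G^{(1)}(x_1)$. For compact $K\subset\RR$ and $Q_R=[-R,R]^{n-1}$ we claim that
$$\lim_{R\to\infty}\frac{C^{(n)}(K\times Q_R)}{|Q_R|}=C^{(1)}(K).$$
Young's convolution inequality in $x'$ gives $\cE(\mu_K\otimes\chi_{Q_R})\le|Q_R|\cE(\mu_K)$, so the lower bound follows from \eqref{dual}. For the upper bound, let $f\ge0$ and $G^{(1)}f>1$ on $K$. The lower semicontinuous functions
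$$x_1\mapsto\int_\RR\int_{|x'|<\ell}G^{(n)}(x_1-y,x')f(y)\,dx'dy$$
increase to $G^{(1)}f$ as $\ell\to\infty$, so one of them exceeds $1$ on $K$. Then $f\otimes\chi_{Q_{R+\ell}}$ is admissible for $K\times Q_R$, and the claim follows.

We may therefore assume that $n=1$. Put
$$a=\alpha/2,\qquad \gamma(x)=e^xG(x),\qquad i_a(x)=\chi_{(0,\infty)}(x)\,x^{a-1}/\Gamma(a).$$
The factorization $1+\xi^2=(1+i\xi)(1-i\xi)$ gives
\begin{equation}\label{gamma}
\gamma(x)=\int_0^\infty i_a(x+y)\,i_a(y)\,e^{-2y}dy.
\end{equation}
Hence $\gamma(x)\sim c_0x^{a-1}$ as $x\to+\infty$, where $c_0=2^{-a}/\Gamma(a)$. Since $G$ is even, $\gamma(-x)=e^{-2x}\gamma(x)$. If $a<1$, then on $(0,\infty)$ the function $\gamma$ is decreasing, strictly log-convex, and at most $2^{-a}i_a$.

\subsection{The case $\alpha s\le1$}
Here $\alpha<1$, so we have to show that $s=2$. The first lemma is a homogenization argument in the spirit of Cioranescu and Murat \cite{CM}.

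\begin{lemma}\label{hom}
Inequality \eqref{sub} holds for all bounded, compactly supported $\sigma_0,\sigma_1,\sigma_2\ge0$.
\end{lemma}

\begin{proof}
Let $Z=[-\delta,\delta]$, $m=C(Z)$ and $\nu=\mu_Z$. As $\delta\to0$ we have $m\to0$ and $m/\delta\to\infty$ \cite[Section 5.1]{AH}. Fix $\Lambda>\|\sigma_0+\sigma_1+\sigma_2\|_\infty$ and put $\eps=m/\Lambda$. Cut $\RR$ into intervals $I$ of length $\sqrt\eps$, and choose disjoint sets $X_0,X_1,X_2\subset\eps\mathbb Z$ such that $X_i$ has $\lfloor m^{-1}\int_I\sigma_i\rfloor$ points in each $I$. Then $m\sum_{x\in X_i}\delta_x\to\sigma_i$ weakly. By \eqref{SS}, it suffices to show that $C(X+Z)\to\Phi(\sigma)$ whenever $X$ is a union of some of the $X_i$ and $\sigma$ is the corresponding sum.

Let $R=\max(2\delta,\eps^{1+\alpha})=o(\eps)$, and write $G\nu=b+\tilde b$ with $b=\chi_{[-R,R]}G\nu$. Then
$$\tilde b(y)\le mG(y/2),\qquad \omega:=\|\tilde b\|_\infty\le mG(R/2)\le A\eps^{\alpha^2}.$$
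Also $\int b^{s'}\le m$, and $G(b^r)\ge1-\omega^r$ q.e.\ on $Z$. A subscript $x$ will denote translation by $x$. The functions $b_x$, $x\in X$, have disjoint supports whose total measure tends to $0$.

For fixed $\theta>0$ and small $\delta$, the function $f_\sigma+\sum_{x\in X}(v_\sigma(x)+\theta)b_x^r$ has potential at least $1$ q.e.\ on $X+Z$. Since the sum lives on a set of vanishing measure,
$$\limsup C(X+Z)\le\int f_\sigma^s\,dx+\int(v_\sigma+\theta)^s\sigma\,dx.$$
Letting $\theta\to0$ gives the upper bound.

For the lower bound, let $h=v_\sigma^{s-1}$ and $\mu=\sum_{x\in X}h(x)\nu_x$. Then $\mu\to h\sigma$ weakly with uniformly bounded supports, so $G\mu\to G(h\sigma)$ in $L^1$. The function $\psi=\sum h(x)b_x$ satisfies $\int\psi^{s'}\le\int h^{s'}\sigma+o(1)$, and hence tends to $0$ in $L^1$. Moreover,
$$0\le G\mu-\psi\le2\omega+2m\sum_{j\ge1}G(j\eps/2)\le2\omega+2\Lambda.$$
So $G\mu-\psi\to G(h\sigma)$ in $L^{s'}$, and $\cE(\mu)\le\cE(h\sigma)+\int h^{s'}\sigma+o(1)$. By \eqref{dual} and the equality case of \eqref{Phidual}, $\liminf C(X+Z)\ge\Phi(\sigma)$.
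\end{proof}

Let $\cI\psi(t)=\int_0^ti_a(t-y)\psi(y)\,dy$ on $[0,1]$. For $\rho,k\in L^\infty(0,1)$, acting by multiplication, define on $C[0,1]$ the operator
$$\mathcal R(\rho,k)=\cI\rho\cI\,(1+k\cI\rho\cI)^{-1}=\sum_{j\ge0}(-1)^j\,\cI\rho\cI\,(k\cI\rho\cI)^j.$$
The series converges uniformly on bounded sets of $(\rho,k)$, because $\cI$ has a nonnegative kernel and $\|\cI^j\|=1/\Gamma(ja+1)$. We call an operator positive if it preserves nonnegative functions.

\begin{lemma}\label{volt}
For every strictly positive $W\in C[0,1]$, the operator $\mathcal R(W^{2-s},W^{s-1})$ is positive.
\end{lemma}

\begin{proof}
Let $J=[0,T]$, and extend functions on $J$ by zero. Consider the open set of $\mu\in C(J)$ with $\mu>0$ and $V^\mu<1$ on $J$. Since $|G\nu|\le\|\nu/\mu\|_\infty G\mu$, the map $\mu\mapsto V^\mu|_J$ is continuously differentiable there. Its derivative is $rH$, where $H\nu=G((G\mu)^{r-1}G\nu)|_J$. Put $\sigma(\mu)=\mu(1-V^\mu)^{1-s}$. By \eqref{Euler}, $v_{\sigma(\mu)}=1-V^\mu$ on $J$. Also
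$$\sigma'(\mu)=(1-V^\mu)^{1-s}(1+kH),\qquad k=\frac{\mu}{1-V^\mu}.$$
Suppose that $1+kH$ is invertible. By the inverse function theorem, $v_\sigma|_J$ is then a $C^1$ function of $\sigma\in C(J)$ near $\sigma_0=\sigma(\mu)$. Take $\sigma_2=t\psi$ in \eqref{sub}, with $0\le\psi\in C(J)$, use \eqref{deriv}, and let $t\downarrow0$. This gives $v_{\sigma_0+\sigma_1}\le v_{\sigma_0}$ on $J$ for small $\sigma_1\ge0$ in $C(J)$. Differentiating in $\sigma_1$, we find that
\begin{equation}\label{pos}
H(1+kH)^{-1}\ \text{is positive}.
\end{equation}

Now let $T$ be large, $\eps=(2/T)^\alpha$, and $\mu(x)=(\eps W(x/T))^{s-1}$. Then $V^\mu\le\eps\max W<1$. The substitution $\nu(x)=e^{-x}\psi(x/T)$ preserves positivity. It turns $H$ into $\eps^{1-s}H_T$ and $kH$ into $k_TH_T$, where $k_T\to W^{s-1}$ uniformly and
\begin{gather*}
H_T\psi(t)=\int_\RR\gamma_T(t-z)\rho_T(z)\int_0^1\gamma_T(z-y)\psi(y)\,dy\,dz,\\
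\gamma_T(t)=2^aT^{1-a}\gamma(Tt),\qquad \rho_T(z)=\big(\eps^{1-s}G\mu(Tz)\big)^{r-1}.
\end{gather*}
On $(0,\infty)$ we have $\gamma_T\le i_a$ and $\gamma_T\to i_a$, while
\begin{equation}\label{tail}
\int_{-\infty}^0\gamma_T(t)\,e^{3T|t|/2}\,dt=AT^{-a}.
\end{equation}
Next, $\rho_T\to W^{2-s}$ boundedly on $(0,1)$. With $d={\rm dist}(z,[0,1])$ we have $cG(Td+1)\le\eps^{1-s}G\mu(Tz)\le A$. Since $r>0$, this gives $\rho_T(z)\le Ae^{Td}$.

Let $|\psi|\le1$. The inner integral in $H_T\psi$ is bounded, and by \eqref{tail} it is $O(T^{-a}e^{-3T|z|/2})$ for $z<0$. So the region $z<0$ contributes $O(T^{-a})$. The region $z>1$ also contributes $O(T^{-a})$, by \eqref{tail} applied to the outer kernel. On $0<z<1$ we use that $\gamma_T\to i_a$ in $L^1(-1,1)$ and that $\cI|\rho_T-W^{2-s}|\to0$ uniformly. Altogether, $H_T\to\cI W^{2-s}\cI$ in operator norm. Hence $1+k_TH_T$ is invertible for large $T$, and \eqref{pos} passes to the limit.
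\end{proof}

Suppose now that $s\ne2$. Let $\mathcal P$ be the set of pairs $(\rho,k)$ for which $\mathcal R(\rho,k)$ is positive. The operator $\cI$ takes weak-$*$ convergent sequences in $L^\infty$ to uniformly convergent ones, so $\mathcal P$ is weak-$*$ sequentially closed. Thus Lemma \ref{volt} extends to positive step functions $W$. Letting these oscillate rapidly, we see that $\mathcal P$ contains every step function with values in the closed convex hull $\Omega$ of the curve $\{(t^{2-s},t^{s-1}):t>0\}$.

For every step function $h>0$ there is $\lambda>0$ such that $(\lambda h,h/\lambda)$ takes values in $\Omega$. If $s>2$, then $\Omega=\{x,y>0:x^{s-1}y^{s-2}\ge1\}$, and any large $\lambda$ works. If $s<2$, then $0\in\Omega$, and we take $\lambda=t^{3/2-s}$ with $t\ge\max h^2$. Since $\mathcal R(\lambda h,h/\lambda)=\lambda\mathcal R(h,h)$, we get $(h,h)\in\mathcal P$. By approximation,
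\begin{equation}\label{sine}
\sum_{j\ge0}(-1)^j\big[(\cI h)^{2j+1}\cI\psi\big](1)\ge0
\end{equation}
for all bounded $h\ge0$ and continuous $\psi\ge0$.

For small $b>0$ take $h(t)=\frac{3\pi}2\,b\,\Gamma(a)\,t^{b-a}$ and $\psi(t)=b^2t^{b^2-1}$. Since $\cI t^{x-1}=\frac{\Gamma(x)}{\Gamma(x+a)}t^{x+a-1}$,
$$\big[(\cI h)^N\cI\psi\big](1)=\frac{\Gamma(b^2+1)}{\Gamma(b^2+a)}\prod_{l=1}^N\Big(\frac{3\pi}2\,\frac{b\,\Gamma(a)\,\Gamma(b^2+lb)}{\Gamma(b^2+lb+a)}\Big).$$
The $l$-th factor is at most $Al^{-a}$, uniformly in $b$, because $\Gamma(x)/\Gamma(x+a)\le A(x^{-1}+x^{-a})$. So the series converges absolutely, and \eqref{sine} holds for these $h$ and $\psi$ by truncation. As $b\to0$, the $l$-th factor tends to $3\pi/(2l)$. The left side of \eqref{sine} therefore tends to $\sin(3\pi/2)/\Gamma(a)<0$. This contradiction shows that $s=2$.

\subsection{The case $\alpha s>1$}
Now $\kappa:=\int G^{r+1}dx$ is finite, and a point has capacity $m=\kappa^{-1/r}$. For a finite set $E$ we have $V^{\mu_E}\ge1$ on $E$, with equality at the atoms of $\mu_E$. By strict convexity of $\cE$, $\mu_E$ is the only maximizer of $\cD$ among measures on $E$. Put
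$$P(E)=\int e^x\,d\mu_E,\qquad\text{and, if $s<2$,}\qquad Q(E)=\int e^x(G\mu_E)^r\,dx.$$
We first compute the interaction of two distant sets. For formulas of this type for linear capacities, see \cite{ASS}.

\begin{lemma}\label{far}
For nonempty finite sets $E,E'$, as $L\to\infty$,
$$C(E)+C(E')-C(E\cup(L-E'))\sim(s-1)\,\omega(L)\,\cB(E,E'),$$
where, with a constant $c_s>0$,
$$\begin{array}{lll}
\omega(L)=G(L/2)^{s'},&\cB=c_s\,(P(E)P(E'))^{s'/2}&\text{if }s>2,\\[2pt]
\omega(L)=G_{2\alpha}(L),&\cB=2P(E)P(E')&\text{if }s=2,\\[2pt]
\omega(L)=G(L),&\cB=s'\,[P(E)Q(E')+Q(E)P(E')]&\text{if }s<2.
\end{array}$$
\end{lemma}

\begin{proof}
For measures $\mu$ on $E$ and $\mu'$ on $E'$, put $b(x)=G\mu(x)$, $\tilde b(x)=G\mu'(L-x)$, and
$$Y_L(\mu,\mu')=\int\big[(b+\tilde b)^{s'}-b^{s'}-\tilde b^{s'}\big]dx\ge0.$$
Let $\mu_L,\mu_L'$ correspond to the two parts of the capacitary measure of $E\cup(L-E')$. By \eqref{dual}, the quantity in question lies between $(s-1)Y_L(\mu_L,\mu_L')$ and $(s-1)Y_L(\mu_E,\mu_{E'})$. The latter tends to $0$, so $\mu_L\to\mu_E$ and $\mu_L'\to\mu_{E'}$ by uniqueness. It remains to show that $Y_L(\mu,\mu')/\omega(L)\to\cB$ as $L\to\infty$, $\mu\to\mu_E$ and $\mu'\to\mu_{E'}$.

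For $s=2$ this follows from $Y_L=2\iint G_{2\alpha}(L-x-y)\,d\mu\,d\mu'$. Otherwise we split the integral at $L/2$, and by symmetry consider $x\le L/2$. There $\tilde b\le Ab$, so the integrand is at most $Ab^r\tilde b$. Also $\tilde b\le AG(L)e^x(1+|x|)^{|a-1|}$.

If $s<2$, then $r>1$, and dominated convergence applies to the integrand divided by $G(L)$. Its limit is $s'P(E')e^x(G\mu_E)^r$.

If $s>2$, then $r<1$, and the region $x\le L/4$ contributes $O(L^Ae^{-(3+r)L/4})=o(\omega(L))$. For $x=L/2+y\in[L/4,L/2]$, the integrand divided by $\omega(L)$ is at most $Ae^{(1-r)y}$. Moreover $b/G(L/2)\to P(E)e^{-y}$ and $\tilde b/G(L/2)\to P(E')e^y$. Adding the two halves and translating $y$ gives the claim, with $c_s=\int[(2\cosh y)^{s'}-2\cosh(s'y)]\,dy$.
\end{proof}

Let $E\subset F$ and $E'\subset F'$ be finite, with $E,F'$ nonempty. Apply \eqref{SS} to $F\cup(L-E')$ and $E\cup(L-F')$. With $\cB(\cdot,\emptyset)=0$, Lemma \ref{far} gives
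$$\cB(F,F')-\cB(E,F')\ge\cB(F,E')-\cB(E,E').$$
Write $\Delta P=P(F)-P(E)$, and similarly $\Delta Q$. For $s\ge2$, the choice $E'=\emptyset$ gives $\Delta P\ge0$. For $s<2$ it gives $Q(F')\Delta P+P(F')\Delta Q\ge0$, while the choice $(E',F')=(E,F)$ gives $\Delta P\,\Delta Q\ge0$. So in all cases
\begin{equation}\label{mono}
P(E)\le P(F)\qquad\text{for finite }E\subset F.
\end{equation}

Test this with $E=\{0\}$ and $F=\{-L,0\}$. By symmetry $P(F)=\frac12C(F)(1+e^{-L})$, so
$$P(F)-P(E)=(m+o(1))e^{-L}-\big(\tfrac{s-1}2\cB(E,E)+o(1)\big)\omega(L).$$
This is eventually negative if $e^L\omega(L)\to\infty$. That happens when $s>2$, when $s=2$ and $\alpha>1$, and when $s<2$ and $\alpha>2$. If $s<2$ and $\alpha=2$, then $G=\frac12e^{-|x|}$ and $Q(E)\ge2V^{\mu_E}(0)=2$. So $\frac{s-1}2\cB(E,E)\omega(L)\ge sme^{-L}$, and \eqref{mono} fails again.

It remains to exclude the case $s<2$, $\alpha<2$, that is, $r>1$ and $a<1$. Here we use many points. Put
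$$\beta=\int G^r\cosh x\,dx=\int G^re^{\pm x}dx,\qquad \tau=\int G^{r-1}dx.$$

\begin{lemma}\label{ode}
The solution of
$$\kappa g''+2\beta g'+\tau g=0,\qquad g(0)=1,\quad \kappa g'(0)=-\beta(1+1/r),$$
is negative at some $t_*>0$.
\end{lemma}

\begin{proof}
We have $g(t)=e^{-\beta t/\kappa}y(t/\kappa)$, where $y''=(\beta^2-\kappa\tau)y$, $y(0)=1$ and $y'(0)=-\beta/r$. So it suffices to show that $\beta^2-\kappa\tau<\beta^2/r^2$.

On $(0,\infty)$, the function $-\log G=x-\log\gamma$ is increasing and strictly concave, with slope tending to $1$. Hence $\Lambda(y)=\frac12|\{G>e^{-y}\}|$ is convex on $\RR$, vanishes at $-\infty$, and has slope tending to $1$ at $+\infty$. Thus $\Lambda(y)=\int(y-z)_+\,d\eta(z)$ for a probability measure $\eta$ which is not a point mass. Put $\hat\eta(t)=\int e^{-tz}d\eta(z)$. Integrating over the level sets of $G$, we find
$$\kappa=\frac{2\hat\eta(r+1)}{r+1},\qquad\tau=\frac{2\hat\eta(r-1)}{r-1},$$
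and, by Jensen's inequality,
$$\beta=2r\int_\RR e^{-ry}\sinh\Lambda(y)\,dy\le2r\hat\eta(r)\int_0^\infty e^{-ry}\sinh y\,dy=\frac{2r\hat\eta(r)}{r^2-1}.$$
Since $\hat\eta(r)^2<\hat\eta(r+1)\hat\eta(r-1)$, we conclude that $\beta^2(1-r^{-2})<\kappa\tau$.
\end{proof}

For large $D$, let
$$x_j=Dj^{1/(1-a)},\qquad \eps=c_0D^{a-1},\qquad t_j=\sum_{i=1}^j\frac\eps i,$$
and let $N$ be the first index with $t_N\ge t_*$. We take $E=\{x_1,\dots,x_N\}$ and $F=E\cup\{x_0\}$. These points are $D$-separated. Below, $o(1)$ refers to $D\to\infty$ and is uniform in all indices.

\emph{Step 1: a linear system.} Let $\mu$ be $\mu_E$ or $\mu_F$, with mass $m_j$ at $x_j$. Since $V^\mu=1$ at each atom, $m_j\le m$. At each point $x_j$ of the set, Minkowski's inequality gives
$$1\le V^\mu(x_j)^{1/r}\le\frac{m_j}m+m\sum_{i\ne j}\big[(G*G^r)(x_i-x_j)\big]^{1/r}=\frac{m_j}m+o(1).$$
So all masses are $m+o(1)$, and both potentials equal $1$ on $E$. Write $\mu_F-\mu_E=\sum_{i=0}^N\nu_i\delta_{x_i}$, so that $\nu_0>0$, and let
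$$\rho=\int_0^1\big[m^{-1}G(\theta\mu_F+(1-\theta)\mu_E)\big]^{r-1}d\theta.$$
Then $(G\mu_F)^r-(G\mu_E)^r=rm^{r-1}\rho\,G(\mu_F-\mu_E)$. Hence, for $1\le j\le N$,
\begin{equation}\label{system}
\sum_{i=0}^NH_{ji}\,e^{x_i}\nu_i=0,\qquad H_{ji}=\int\gamma(x_j-z)\rho(z)\gamma(z-x_i)\,dz.
\end{equation}

\emph{Step 2: the coefficients.} Let $J_l$ be the interval of points whose nearest element of $F$ is $x_l$. On $J_l$ we have $\rho(z)\le AG(z-x_l)^{r-1}$. For fixed $z\ne0$, $\rho(x_l+z)$ tends to $G(z)^{r-1}$ uniformly in $l\ge1$, and to $G(z)^{r-1}/r$ for $l=0$. In particular, $H_{jj}=\kappa+o(1)$ for $j\ge1$.

For $i<j$ put $\gamma_{ji}=c_0(x_j-x_i)^{a-1}$. Put also $\beta_0=\beta/r$, and $\beta_i=\beta$ for $i\ge1$. Then
\begin{equation}\label{entries}
H_{ji}=(1+o(1))\Big[(\beta+\beta_i)\gamma_{ji}+\tau\sum_{i<l<j}\gamma_{jl}\gamma_{li}\Big],\qquad i<j.
\end{equation}
Indeed, for $z\in J_l$ we have $\gamma(x_j-z)\le A\gamma_{jl}$ if $l<j$, and $\gamma(z-x_i)\le A\gamma_{li}$ if $l>i$. By dominated convergence, the intervals $J_j$, $J_i$ and $J_l$ with $i<l<j$ contribute $\beta\gamma_{ji}$, $\beta_i\gamma_{ji}$ and $\tau\gamma_{jl}\gamma_{li}$ respectively, each up to a factor $1+o(1)$. The remaining intervals contribute $O(e^{-D}\gamma_{ji})$ in total, because $\gamma(-x)=e^{-2x}\gamma(x)$. The same identity gives
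\begin{equation}\label{upper}
H_{ij}=e^{-2(x_j-x_i)}H_{ji}.
\end{equation}

\emph{Step 3: the limit.} Note that $\gamma_{j0}=\eps/j$. Define strictly lower triangular $N\times N$ matrices, acting on $\ell^\infty$, by
$$\mathsf K_{ji}=\gamma_{ji}\gamma_{i0}/\gamma_{j0},\qquad \mathsf S_{ji}=\eps/i,\qquad 1\le i<j.$$
Since $1\le\gamma_{ji}/\gamma_{j0}\le(1-i/j)^{a-1}$,
$$\|\mathsf K-\mathsf S\|\le\eps\sup_j\sum_{i<j}\frac{(1-i/j)^{a-1}-1}{i}\le A\eps.$$
Also $\|\mathsf S^k\|\le t_N^k/k!$. Expanding in powers of $\mathsf S$, we see that $\kappa+2\beta\mathsf S+\tau\mathsf S^2$ has a uniformly bounded inverse.

Put $\zeta_i=e^{x_i}\nu_i/(\nu_0\gamma_{i0})$ for $i\ge1$, and divide the $j$-th equation of \eqref{system} by $\nu_0\gamma_{j0}$. By \eqref{entries} and \eqref{upper}, the part of the resulting matrix above the diagonal has norm $O(e^{-D})$, and
$$\big(\kappa+2\beta\mathsf S+\tau\mathsf S^2+o(1)\big)\zeta=-\beta(1+1/r)\mathbf 1-\tau\mathsf S\mathbf 1+o(1),$$
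with errors measured in norm. Now $\mathsf S$ forms Riemann sums on the mesh $\{t_j\}$, whose width is at most $\eps$. The function $g$ of Lemma \ref{ode} satisfies
$$\kappa g'+2\beta(g-1)+\tau\int_0^t(g-1)=-\beta(1+1/r)-\tau t.$$
So the vector $(g'(t_j))$ solves the same system up to $o(1)$, and $\zeta_j=g'(t_j)+o(1)$. Consequently
$$P(F)-P(E)=\nu_0\Big(1+\sum_{j=1}^N\frac\eps j\zeta_j\Big)=\nu_0\big(g(t_*)+o(1)\big)<0$$
for large $D$. This contradicts \eqref{mono} and completes the proof of Theorems \ref{T2} and \ref{T1}. \qed

\section{The homogeneous case}

By Section \ref{S3}, Theorem \ref{T3} will follow once we show that \eqref{range} implies \eqref{SS}. Let $G=I_\alpha$, $0<\alpha<1$, $s\ge2$ and $\alpha s<n$. Put $\theta=1-r=\frac{s-2}{s-1}$. Let $\mathcal H$ be the class of bounded functions that are locally H\"older continuous of some order greater than $\alpha$. On $\mathcal H$, the operator $\cL=(-\Delta)^{\alpha/2}$ is given by the absolutely convergent integral
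$$\cL u(x)=\int(u(x)-u(z))\,j(x-z)\,dz,\qquad j(x)=d_\alpha|x|^{-n-\alpha}.$$
Here $d_t=2^t\pi^{-n/2}\Gamma(\frac{n+t}2)/|\Gamma(-\frac t2)|\simeq t(2-t)$ for $0<t<2$. The centered maximal function ${\bf M}$ satisfies ${\bf M}G\le A_0\alpha^{-1}G$ with $A_0=A_0(n)$.

The next lemma verifies, for a weighted form, the sign condition that underlies the Beurling--Deny theory of Dirichlet forms (see \cite{FOT}).

\begin{lemma}\label{markov}
There are $A_n$ and $c_n$ such that \eqref{range} implies the following. Let $0<b\in\mathcal H$ satisfy $\cL b\ge0$ and ${\bf M}b\le A_0\alpha^{-1}b$. Then
$$\int b^\theta\,\cL\varphi\,\cL\psi\,dx\le0$$
for all nonnegative $\varphi,\psi\in\mathcal H$ with disjoint compact supports.
\end{lemma}

\begin{proof}
Constants in this proof depend only on $n$. For $x\ne y$, let $\zeta(z)=j(y-z)$ if $|z-x|<|z-y|$, and $\zeta(z)=0$ otherwise. For $w\in\mathcal H$ put
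$$k_w(x,y)=\int j(x-z)\big[\zeta(z)w(z)-\zeta(x)w(x)\big]dz.$$
Then
\begin{equation}\label{kernel}
\int w\,\cL\varphi\,\cL\psi\,dz=\iint\varphi(x)\psi(y)\big[k_w(x,y)+k_w(y,x)\big]dx\,dy.
\end{equation}
To see this, replace $j$ by $j_\eps=j\chi_{\{|x|>\eps\}}$. For small $\eps$ the left side then has the kernel
$$\int j_\eps(x-z)j_\eps(y-z)w(z)\,dz-\|j_\eps\|_{L^1}\,j(x-y)\,(w(x)+w(y)).$$
Split the integral along the bisector of $x$ and $y$, and let $\eps\to0$.

Let $\ell=|x-y|$, $\zeta_\pm=(\zeta-\zeta(x))_\pm$, and $N_\pm=\int j(x-z)\zeta_\pm(z)\,dz$. For $w=1$, the form \eqref{kernel} is that of $(-\Delta)^\alpha$, so
$$N_--N_+=\tfrac12d_{2\alpha}\,\ell^{-n-2\alpha}.$$
Next, $\zeta_+(z)\le Ad_\alpha\ell^{-n-\alpha-1}|z-x|\chi_{\{|z-x|<\ell\}}$. The reverse bound, with a smaller constant, holds for $|z-x|<\ell/4$ in a fixed cone with vertex $x$ pointing toward $y$. Therefore $N_+\simeq d_\alpha^2\ell^{-n-2\alpha}/(1-\alpha)$, and
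$$\frac{N_-}{N_+}\ge1+c_n\frac{(1-\alpha)^2}\alpha,\qquad \frac1{N_+}\int j(x-z)\zeta_+b\,dz\le A\,{\bf M}b(x)\le\frac{A_n}\alpha b(x).$$

Now let $w=b^\theta$. We have $\zeta=\zeta_++(\zeta(x)-\zeta_-)$, with $0\le\zeta(x)-\zeta_-\le\zeta(x)$. By concavity, $w\le w(x)[1-\theta+\theta b/b(x)]$. Hence
$$\zeta w-\zeta(x)w(x)\le\zeta_+w+w(x)\Big[-(1-\theta)\zeta_-+\theta\zeta(x)\Big(\frac b{b(x)}-1\Big)\Big].$$
Integrate against $j(x-z)$. Using Jensen's inequality for the first term and $\cL b(x)\ge0$ for the last, we get
$$k_w(x,y)\le w(x)\big[(A_n/\alpha)^\theta N_+-(1-\theta)N_-\big].$$
This is nonpositive by \eqref{range}, since $1-\theta=1/(s-1)$.
\end{proof}

\begin{lemma}\label{comp}
Assume \eqref{range}. If $0\le\sigma\le\tilde\sigma$ are Lipschitz functions with compact support, then $v_{\tilde\sigma}\le v_\sigma$.
\end{lemma}

\begin{proof}
We may assume $\sigma\not\equiv0$. Let $\mu$ be as in \eqref{Euler}; it is not zero. Put $b=G\mu$, $f=b^r$ and $V=Gf$, and use tildes for the objects attached to $\tilde\sigma$. Since $f\in L^s\cap L^\infty$, both $V$ and $\mu$ are H\"older continuous of order $\alpha$. It follows that $b,f,V\in\mathcal H$, with $\cL b=\mu$ and $\cL V=f$.

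For large $|x|$ we have $b\simeq|x|^{\alpha-n}$ and $|\nabla b|\le Ab/|x|$. Put $\lambda=(n-\alpha)r$, so that $\alpha<\lambda<n$ and $\lambda s>n$. Then $f+|x||\nabla f|\le A|x|^{-\lambda}$ and $V+|x||\nabla V|\le A|x|^{\alpha-\lambda}$ for large $|x|$. So $u=V-\tilde V$ vanishes at infinity, and
\begin{equation}\label{dom}
\int|u(x)-u(z)|\,j(x-z)\,dz\le A(1+|x|)^{-\lambda}.
\end{equation}

Since $b=f^{s-1}$, we have $b-\tilde b=w\,\cL u$, where
$$w=(s-1)\int_0^1b_t^\theta\,dt,\qquad b_t=\big(tb^r+(1-t)\tilde b^r\big)^{1/r}.$$
As $r\le1$, $b_t$ is a concave, increasing function of $(b,\tilde b)$, homogeneous of degree one. Hence it inherits the properties $\cL b_t\ge0$ and ${\bf M}b_t\le A_0\alpha^{-1}b_t$.

For $\eps>0$ let $\varphi=(u-\eps)_+$ and $\psi=(-u-\eps)_+$. Lemma \ref{markov} gives $\int w\,\cL\varphi\,\cL\psi\,dx\le0$. Also $\mu\le\tilde\mu$ on $\{u>0\}$ by \eqref{Euler}, so
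$$\int w\,\cL u\,\cL\varphi\,dx=\int(b-\tilde b)\,\cL\varphi\,dx=\int(\mu-\tilde\mu)\varphi\,dx\le0.$$
The functions $|\cL u|$, $|\cL\varphi|$ and $|\cL\psi|$ are bounded by \eqref{dom}, and $w(1+|x|)^{-2\lambda}\le A(1+|x|)^{-\lambda s}$ is integrable. Adding the two inequalities and letting $\eps\to0$, we get $\int w(\cL u_+)^2dx\le0$. So the continuous function $\cL u_+$ vanishes identically. It would be positive at a positive maximum of $u$. Hence $u\le0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
By Lemma \ref{comp} and \eqref{deriv}, inequality \eqref{sub} holds for nonnegative Lipschitz functions with compact support. If $\sigma$ is such a function and $O=\{\sigma>0\}$, then $\Phi(t\sigma)\to C(O)$ as $t\to\infty$. Indeed, $\Phi(t\sigma)\le C(O)$ by definition. For the lower bound take $h=\phi/(t\sigma)$ in \eqref{Phidual}, with $0\le\phi\in C_c(O)$, and use \eqref{open}.

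Given bounded open sets $U_1,U_2$, put $U_0=U_1\cap U_2$ and apply \eqref{sub} to $\sigma_i=t\,{\rm dist}(\cdot,\RR^n\setminus U_i)$. Letting $t\to\infty$ gives \eqref{SS} for $U_1,U_2$, and hence for all sets.
\end{proof}

\end{document}
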